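\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\B}[2]{\dot{B}_{#1,1}^{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[A short proof of the low Mach number limit]
{A short proof of the low Mach number limit for large data in the critical Besov space}
\author{Claude}
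\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fujii on the compressible Navier--Stokes system in $\R^d$, $d\ge2$.
The theorem says that large data in the critical Besov space produce a global solution at small Mach number whenever the limiting incompressible flow is global, and that the solution converges to this flow, both in critical norms and, with a rate, in weaker norms.
A weighted $L^2$ energy inequality bounds the dyadic blocks of the solution by a summable sequence independent of the Mach number.
One continuity argument then gives all the assertions, for a wider range of exponents than in the original statement.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the Cauchy problem for a slightly compressible, viscous, barotropic fluid filling $\R^d$, $d\ge2$:
\begin{equation}\label{eq:original}
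\begin{dcases}
\partial_t\rho^\e+\div(\rho^\e u^\e)=0,\\
\rho^\e(\partial_tu^\e+u^\e\cdot\nabla u^\e)+\e^{-2}\nabla P(\rho^\e)=\cL u^\e,\\
(\rho^\e,u^\e)|_{t=0}=(1+\e a_0,u_0).
\end{dcases}
\end{equation}
The unknowns are the density $\rho^\e>0$ and the velocity $u^\e$.
The pressure $P$ is smooth on $(0,\infty)$ with $P'(1)>0$, and $\cL=\mu\Delta+(\mu+\lambda)\nabla\div$ with $\mu>0$ and $2\mu+\lambda>0$.
The data $a_0,u_0$ do not depend on the Mach number $\e>0$.
Apart from the pressure, the system is invariant under parabolic dilations, and $\B{2}{d/2}\times\B{2}{d/2-1}$ is a critical space for $(a_0,u_0)$.
Our purpose is to give a simpler proof of the theorem of Fujii \cite{Fuj} on the limit $\e\downarrow0$ for large critical data.

As in \cite{Fuj}, we rescale so that $P'(1)=2\mu+\lambda=1$ and write $\rho^\e=1+\e a^\e$.
Then $(a,u)=(a^\e,u^\e)$ solves
\begin{equation}\label{eq:system}
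\begin{dcases}
\partial_ta+\e^{-1}\div u=f,\\
\partial_tu-\cL u+\e^{-1}\nabla a=g,\\
(a,u)|_{t=0}=(a_0,u_0),
\end{dcases}
\end{equation}
where
\begin{equation}\label{eq:fg}
f=-u\cdot\nabla a-a\div u,\qquad
g=-u\cdot\nabla u-\cJ(\e a)\cL u-\e^{-1}\cK(\e a)\nabla a,
\end{equation}
and the functions $\cJ(y)=y/(1+y)$ and $\cK(y)=P'(1+y)/(1+y)-1$ vanish at $y=0$.
Let $\QQ=-\nabla(-\Delta)^{-1}\div$ and $\PP=I-\QQ$. The limit problem is
\begin{equation}\label{eq:NS}
\partial_tw-\mu\Delta w+\PP(w\cdot\nabla w)=0,\qquad \div w=0,\qquad w|_{t=0}=\PP u_0.
\end{equation}

We summarize the earlier work.
Danchin \cite{Dan00} constructed global solutions for small critical data.
Desjardins and Grenier \cite{DG} used Strichartz estimates for the acoustic waves to obtain the incompressible limit of weak solutions.
Danchin \cite{Dan02} proved the limit for small critical data, and for large data with some extra regularity; see also \cite[Chapter 10]{BCD} and, for small data in $L^p$ type spaces, \cite{DH}.
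Fujii \cite{Fuj} removed the extra regularity.
His proof divides time into finitely many intervals on which $w$ is small, and divides the frequencies into three ranges.
Four bounds are carried from each interval to the next, by means of an auxiliary nonlinear quantity, $L^q$ estimates for an effective velocity, and truncated paraproduct estimates.
The induction is then repeated to obtain convergence in critical norms.

Recently C.~Li, M.~Li, Y.~Li and M.~Yang \cite{LLLY} proved convergence in critical norms for the rotating system in $\R^3$, using frequency envelopes instead of a partition of time.
Their method is the closest to ours.
However, they take the global solution from a theorem of Fujii and Watanabe, and they propagate the envelope by using the small auxiliary norms constructed for that theorem.
Here the envelope is propagated by Gronwall's inequality and is itself the source of global existence.

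We prove the following statement.

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $q$ and $r$ satisfy
\begin{equation}\label{eq:qr}
2<q<\frac{2d}{d-2},\qquad
0<\frac1r\le\frac{d-1}{2}\Big(\frac12-\frac1q\Big),\qquad
\frac1r<\frac{2d}{q}-1,
\end{equation}
where $2d/(d-2)=\infty$ if $d=2$. Assume that
\begin{itemize}
\item[\bf(A1)] $a_0\in\B{2}{d/2-1}\cap\B{2}{d/2}$ and $u_0\in\B{2}{d/2-1}$;
\item[\bf(A2)] \eqref{eq:NS} has a solution $w\in C([0,\infty);\B{q}{d/q-1})\cap L^1(0,\infty;\B{q}{d/q+1})$.
\end{itemize}
Then there are positive constants $\e_0$ and $C_*$, depending only on $d,q,r,\mu,P,a_0,u_0$, with the following property.
For $0<\e\le\e_0$, the problem \eqref{eq:system}--\eqref{eq:fg} has a unique global solution with $1+\e a^\e>0$ and
\begin{equation}\label{eq:class}
\begin{gathered}
a^\e\in C([0,\infty);\B{2}{d/2-1}\cap\B{2}{d/2}),\\
u^\e\in C([0,\infty);\B{2}{d/2-1})\cap L^1(0,\infty;\B{2}{d/2+1}).
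\end{gathered}
\end{equation}
With all time norms taken over $(0,\infty)$, it satisfies
\begin{equation}\label{eq:rate}
\|(a^\e,\QQ u^\e)\|_{L^r\B{q}{d/q-1+1/r}}
+\|\PP u^\e-w\|_{L^\infty\B{q}{d/q-1-1/r}\cap L^1\B{q}{d/q+1-1/r}}
\le C_*\e^{1/r}
\end{equation}
and
\begin{equation}\label{eq:critical}
\lim_{\e\downarrow0}\Big(
\|(a^\e,\QQ u^\e)\|_{L^r\B{q}{d/q-1+2/r}}
+\|\PP u^\e-w\|_{L^\infty\B{q}{d/q-1}\cap L^1\B{q}{d/q+1}}\Big)=0.
\end{equation}
\end{thm}

\begin{rem}
(1) This contains \cite[Theorem 1.1]{Fuj}, where it is assumed in addition that $q<4$ and $\frac1r\le\frac12-\frac d2(\frac12-\frac1q)$.

(2) No lemma of \cite{Fuj} or \cite{LLLY} is used.
Besides elementary Littlewood--Paley theory, we quote the standard composition and commutator estimates, local well-posedness, and the estimates for the free heat and wave equations.
Each is stated where it is first needed.
\end{rem}

The proof runs as follows.
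Suppose that $\e\nabla a$ is small in $L^\infty\B{2}{d/2-1}$ and that $(a,u-w)$ is small in $L^2\B{q}{d/q}$.
We derive two bounds for the $j$th dyadic block of $(a,\QQ u,\PP u-w)$, measured in scale invariant norms.
The first is $C_*c_j$, where $(c_j)$ is summable and independent of $\e$.
It comes from one energy inequality, valid at all frequencies, which we use first without a weight and then with a weight centered at $j$.
The second is $C_*(\e2^j)^{1/(2r)}$, and it comes from the proof of \eqref{eq:rate}.
By dominated convergence,
\[
\sum_j\min\{c_j,(\e2^j)^{1/(2r)}\}\longrightarrow0\qquad(\e\downarrow0).
\]
This improves the smallness that was assumed, and it also proves \eqref{eq:critical}.

Several ingredients are borrowed.
Combining an energy bound, Strichartz estimates and the stability of $w$ in a continuity argument is Danchin's scheme for subcritical data \cite{Dan02}.
Our energy is of the type introduced in \cite{Dan00}, written as a linearized Bresch--Desjardins entropy \cite{BD}.
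Frequency envelopes are due to Tao \cite{Tao}.
Weights adapted to critical data were used for the incompressible limit of the Euler system by Hmidi and Sulaiman \cite{HS}, and for viscous flows in \cite{LLLY}, following work of Guo, Yang and Zhang cited there.
We also use that $\QQ u$ is a gradient to avoid differentiating it in the projected convection term, as is done in \cite{LLLY}.
This replaces the $L^q$ commutator argument of \cite{Fuj}.

Section \ref{sec:pre} collects the tools.
Sections \ref{sec:lin} and \ref{sec:nonlin} treat the linear and the nonlinear terms.
The two bounds for the blocks are derived in Section \ref{sec:apriori}, and Section \ref{sec:proof} concludes.

Constants $c,C>0$ depend only on $d,q,r,\mu,P$ and on the indices in the statement at hand.
Constants $C_*$ may also depend on $a_0,u_0,w$.
None of them depends on $\e$, on the time interval, on $j$, or on the weights introduced below.
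We write $L^m_TX=L^m(0,T;X)$.

\section{Preliminaries}\label{sec:pre}
Let $(\dD_j)_{j\in\mathbb Z}$ be a homogeneous Littlewood--Paley decomposition, with the symbol of $\dD_j$ supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$.
For a function $\varphi$ we put $\varphi_j=\dD_j\varphi$; the symbols $a_0,u_0$ are reserved for the data. Set
\[
\|\varphi\|_{\B{p}{\theta}}=\sum_j2^{\theta j}\|\varphi_j\|_{L^p}.
\]
For $\theta\le d/p$, the space $\B{p}{\theta}$ consists of the tempered distributions $\varphi=\sum_j\varphi_j$ for which this norm is finite.
Larger $\theta$ occur only for functions already lying in such a space.
We freely use Bernstein's inequalities, the embeddings $\B{2}{d/2+\theta}\hookrightarrow\B{q}{d/q+\theta}$ and $\B{q}{d/q}\hookrightarrow L^\infty$, and the boundedness of $\PP$ and $\QQ$ on each block; see \cite[Chapter 2]{BCD}.

Fix $q,r$ as in \eqref{eq:qr} and put
\[
s=\frac d2-1,\qquad \sigma=\frac1r,\qquad \tau=\frac dq-1-\sigma,\qquad \delta=\frac12\Big(\frac dq-s\Big).
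\]
Since $\frac12-\frac1q<\frac1d$, the conditions \eqref{eq:qr} give
\begin{equation}\label{eq:indices}
0<\sigma<\frac12,\qquad |\tau|<\frac dq,\qquad \delta>0,\qquad |s\pm\delta|<\frac dq.
\end{equation}
On a time interval $(0,T)$ we use the scale invariant block norms
\[
[\varphi]_{j,m}=2^{(d/q-1+2/m)j}\|\varphi_j\|_{L^m_TL^q},\qquad 1\le m\le\infty.
\]
By H\"older's inequality, $[\varphi]_{j,m}$ is a log-convex function of $1/m$.
By Minkowski's inequality,
\begin{equation}\label{eq:mink}
\|\varphi\|_{L^m_T\B{q}{d/q-1+2/m-\alpha}}\le\sum_j2^{-\alpha j}[\varphi]_{j,m},\qquad\alpha\in\R.
\end{equation}

We need only one product law. It is classical, and we include its proof.

\begin{lemm}\label{lem:product}
If $p\in\{2,q\}$, $\theta_1,\theta_2\le d/q$ and $\theta_1+\theta_2>0$, then
\[
\|\varphi\psi\|_{\B{p}{\theta_1+\theta_2-d/q}}\le C\|\varphi\|_{\B{q}{\theta_1}}\|\psi\|_{\B{p}{\theta_2}}.
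\]
\end{lemm}
\begin{proof}
We have $p\le q$ and $1/p+1/q\le1$.
H\"older's inequality, with Bernstein's inequality applied to $\varphi_k$, to $\psi_l$, or to the operator $\dD_j$, gives
\[
\|\dD_j(\varphi_k\psi_l)\|_{L^p}\le C2^{(d/q)\min\{j,k,l\}}\|\varphi_k\|_{L^q}\|\psi_l\|_{L^p}.
\]
Multiply by $2^{(\theta_1+\theta_2-d/q)j}$ and sum over $j$.
If $|k-l|\ge3$, only $|j-\max\{k,l\}|\le3$ contributes, and we use $\theta_1,\theta_2\le d/q$.
If $|k-l|\le2$, only $j\le k+5$ contributes, and we use $\theta_1+\theta_2>0$.
In both cases the sum is at most $C2^{\theta_1k+\theta_2l}\|\varphi_k\|_{L^q}\|\psi_l\|_{L^p}$.
Now sum over $k$ and $l$.
\end{proof}

The next estimates are \cite[Theorem 2.61]{BCD} and the homogeneous form of \cite[Lemma 2.100]{BCD}.

\begin{lemm}\label{lem:standard}
{\rm(1)} Let $F$ be smooth on $(-1,\infty)$ with $F(0)=0$, let $p\in\{2,q\}$ and $0<\theta\le d/p$.
If $\|\varphi\|_{L^\infty}\le1/2$, then $\|F(\varphi)\|_{\B{p}{\theta}}\le C_F\|\varphi\|_{\B{p}{\theta}}$.

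{\rm(2)} If $|\theta|<d/2$, then
$\sum_j2^{\theta j}\|[u\cdot\nabla,\dD_j]\psi\|_{L^2}\le C\|\nabla u\|_{\B{2}{d/2}}\|\psi\|_{\B{2}{\theta}}$.
\end{lemm}

A \emph{weight} is a bounded positive sequence $\omega=(\omega_j)$ such that $\omega_j\le2^{\delta|j-k|}\omega_k$ for all $j,k$. We put
\[
\|\psi\|_\omega=\sum_j\omega_j2^{sj}\|\psi_j\|_{L^2}.
\]
This is finite for every $\psi\in\B{2}{s}$, because $\omega$ is bounded.

\begin{lemm}\label{lem:weight}
For every weight $\omega$ and every $\psi\in\B{2}{s}$,
\[
\|\varphi\psi\|_\omega\le C\|\varphi\|_{\B{q}{d/q}}\|\psi\|_\omega,\qquad
\sum_j\omega_j2^{sj}\|[u\cdot\nabla,\dD_j]\psi\|_{L^2}\le C\|\nabla u\|_{\B{2}{d/2}}\|\psi\|_\omega.
\]
\end{lemm}
\begin{proof}
Let $A_j\psi$ be $\dD_j(\varphi\psi)$ or $[u\cdot\nabla,\dD_j]\psi$, and let $M$ be the corresponding norm of $\varphi$ or $\nabla u$.
By \eqref{eq:indices}, Lemmas \ref{lem:product} and \ref{lem:standard} give
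\[
\sum_j2^{(s\pm\delta)j}\|A_j\psi_k\|_{L^2}\le CM2^{(s\pm\delta)k}\|\psi_k\|_{L^2}.
\]
Since $\omega_j\le\omega_k(2^{\delta(j-k)}+2^{-\delta(j-k)})$, it follows that
$\sum_j\omega_j2^{sj}\|A_j\psi_k\|_{L^2}\le CM\omega_k2^{sk}\|\psi_k\|_{L^2}$.
Sum over $k$.
\end{proof}

Finally we quote the local theory \cite[Theorem 2, with $p=2$]{Dan14}.

\begin{lemm}\label{lem:local}
Let $\e>0$, $a_0\in\B{2}{s+1}$, $u_0\in\B{2}{s}$ and $\inf(1+\e a_0)>0$.
For some $T>0$, the problem \eqref{eq:system}--\eqref{eq:fg} has a unique solution such that $1+\e a$ is bounded away from zero,
$a\in C([0,T];\B{2}{s+1})$ and $u\in C([0,T];\B{2}{s})\cap L^1_T\B{2}{s+2}$.
\end{lemm}

By interpolation $u\in L^2_T\B{2}{s+1}$.
As $\B{2}{s+1}$ is an algebra, $\partial_ta=-\div(\e^{-1}u+au)$ belongs to $L^2_T\B{2}{s}$.
Hence, under (A1), the local solution satisfies
\begin{equation}\label{eq:localclass}
(a,\nabla a,u)\in C([0,T];\B{2}{s}),\qquad u\in L^1_T\B{2}{s+2}.
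\end{equation}

\section{Linear analysis}\label{sec:lin}
In the first two lemmas, $(a,u)$ solves \eqref{eq:system} in the class \eqref{eq:localclass}, with arbitrary $f,g\in L^1_T\B{2}{s}$.
In particular $a_j$ and $u_j$ are absolutely continuous in time with values in $L^2$.
Put $b=\e\nabla a$ and $\kappa_j=\min\{2^{2j},\e^{-2}\}$, and define
\[
E_j=\big(2\|a_j\|_{L^2}^2+\|u_j\|_{L^2}^2+\|u_j+b_j\|_{L^2}^2\big)^{1/2},\qquad
D_j=\kappa_jE_j+2^{2j}\|u_j\|_{L^2}.
\]
Then $E_j$ is equivalent to $\|(a_j,b_j,u_j)\|_{L^2}$.
Since $2^j\|a_j\|_{L^2}\le C\e^{-1}\|b_j\|_{L^2}$, we also have
\begin{equation}\label{eq:ED}
2^{2j}\|(a_j,u_j)\|_{L^2}^2\le CE_jD_j.
\end{equation}

\begin{lemm}\label{lem:energy}
Let $H_j=\e\nabla f_j+u\cdot\nabla b_j$ and
\[
S_j=\|(f_j,g_j,H_j)\|_{L^2}+\|u\|_{L^\infty}\|\nabla u_j\|_{L^2}+\|\div u\|_{L^\infty}\|b_j\|_{L^2}.
\]
Then, for all $j$ and $0\le t\le T$,
\[
E_j(t)+\int_0^tD_j\,dt'\le CE_j(0)+C\int_0^tS_j\,dt'.
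\]
\end{lemm}
\begin{proof}
We have $\partial_tb_j+\nabla\div u_j=H_j-u\cdot\nabla b_j$ and $\cL=\mu\Delta\PP+\nabla\div$. Therefore
\[
\partial_t(u_j+b_j)-\mu\Delta\PP u_j+\e^{-1}\nabla a_j=g_j+H_j-u\cdot\nabla b_j.
\]
Take the $L^2$ product of this equation with $u_j+b_j$, and of the equations for $a_j$ and $u_j$ with $2a_j$ and $u_j$.
The terms $\e^{-1}\langle\nabla a_j,u_j\rangle$ cancel.
Moreover $\e^{-1}\langle\nabla a_j,b_j\rangle=\|\nabla a_j\|_{L^2}^2$ and $\PP b_j=0$. Hence
\begin{multline*}
\frac12\frac{d}{dt}E_j^2+\|\nabla a_j\|_{L^2}^2+2\mu\|\nabla\PP u_j\|_{L^2}^2+\|\nabla\QQ u_j\|_{L^2}^2\\
=2\langle f_j,a_j\rangle+\langle g_j,u_j\rangle+\langle g_j+H_j,u_j+b_j\rangle
-\langle u\cdot\nabla b_j,u_j\rangle+\frac12\int|b_j|^2\div u\,dx.
\end{multline*}
The right side is at most $CE_jS_j$, because $\|\nabla b_j\|_{L^2}\|u_j\|_{L^2}\le C\|b_j\|_{L^2}\|\nabla u_j\|_{L^2}$.
The dissipation is at least $c(2^{2j}\|(a_j,u_j)\|_{L^2}^2+\e^{-2}\|b_j\|_{L^2}^2)\ge c\kappa_jE_j^2$.
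Dividing by $(E_j^2+\zeta)^{1/2}$, integrating, and letting $\zeta\downarrow0$, we obtain the assertion with $\kappa_jE_j$ in place of $D_j$.

If $\e2^j\le1$, then $D_j\le2\kappa_jE_j$ and we are done.
If $\e2^j>1$, then $\e^{-1}\|\nabla a_j\|_{L^2}=\e^{-2}\|b_j\|_{L^2}\le C\kappa_jE_j$.
The energy estimate for the equation of $u_j$ alone then gives
\[
2^{2j}\int_0^t\|u_j\|_{L^2}\,dt'\le CE_j(0)+C\int_0^t\big(\kappa_jE_j+\|g_j\|_{L^2}\big)\,dt',
\]
and the integral of $\kappa_jE_j$ has just been estimated.
\end{proof}

For the acoustic part we treat the viscous term as a force, as in \cite{Dan02}.

\begin{lemm}\label{lem:strichartz}
We have
\[
\sum_j2^{-\sigma j}[(a,\QQ u)]_{j,r}\le C\e^\sigma\Big(\|(a_0,u_0)\|_{\B{2}{s}}+\|(f,g,\cL u)\|_{L^1_T\B{2}{s}}\Big).
\]
\end{lemm}
\begin{proof}
Since $2<q,r<\infty$ and $\frac1r\le\frac{d-1}2(\frac12-\frac1q)$, the Strichartz estimate for the wave equation \cite{GV,KT} and a change of time scale give
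\[
\|e^{it|\nabla|/\e}\varphi_j\|_{L^r(\R;L^q)}\le C\e^\sigma2^{(d/2-d/q-\sigma)j}\|\varphi_j\|_{L^2}.
\]
The function $Z=a+i|\nabla|^{-1}\div u$ solves
$\partial_tZ-i\e^{-1}|\nabla|Z=f+i|\nabla|^{-1}\div(g+\cL u)$.
Also $a=\operatorname{Re}Z$ and $\QQ u=-\nabla|\nabla|^{-1}\operatorname{Im}Z$.
Apply Duhamel's formula and Minkowski's inequality to $Z_j$, multiply by $2^{(d/q-1+\sigma)j}$, and sum over $j$.
\end{proof}

The last estimate follows from Duhamel's formula and the bound
$\|e^{\mu t\Delta}\varphi_j\|_{L^q}\le Ce^{-c2^{2j}t}\|\varphi_j\|_{L^q}$ of \cite[Lemma 2.4]{BCD}.

\begin{lemm}\label{lem:heat}
If $\partial_tv-\mu\Delta v=G$ on $(0,T)$ and $\alpha\in\R$, then
\[
\sum_j2^{-\alpha j}\big([v]_{j,\infty}+[v]_{j,1}\big)\le C\|v(0)\|_{\B{q}{d/q-1-\alpha}}+C\|G\|_{L^1_T\B{q}{d/q-1-\alpha}}.
\]
\end{lemm}

\section{Nonlinear estimates}\label{sec:nonlin}
From now on $f$ and $g$ are given by \eqref{eq:fg}.
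In this section time is fixed, and we assume $a\in\B{2}{s}\cap\B{2}{s+1}$, $u\in\B{2}{s}\cap\B{2}{s+2}$ and $\e\|a\|_{L^\infty}\le1/2$.

\begin{lemm}\label{lem:source}
For every weight $\omega$,
\[
\sum_j\omega_j2^{sj}S_j\le C\Big(\|(a,u)\|_{\B{q}{d/q}}\|\nabla(a,u)\|_\omega
+\|b\|_{\B{2}{s}}\|\nabla^2u\|_\omega+\|\nabla u\|_{\B{2}{d/2}}\|b\|_\omega\Big).
\]
\end{lemm}
\begin{proof}
Differentiating $f$, we find
\[
H_j=[u\cdot\nabla,\dD_j]b-\dD_j\Big(\sum_{k=1}^db^k\nabla u^k+b\div u+\e a\nabla\div u\Big).
\]
By Lemma \ref{lem:standard}\,(1),
\[
\|(\cJ(\e a),\cK(\e a))\|_{\B{q}{d/q}}\le C\e\|a\|_{\B{q}{d/q}}\le C\|b\|_{\B{2}{s}}.
\]
Now apply Lemma \ref{lem:weight} to each term of $S_j$.
The first product on the right side of the assertion accounts for $f$, $u\cdot\nabla u$, $\e^{-1}\cK(\e a)\nabla a$ and $\|u\|_{L^\infty}\|\nabla u_j\|_{L^2}$.
The second accounts for $\cJ(\e a)\cL u$ and $\e a\nabla\div u$.
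The third accounts for the commutator, $b^k\nabla u^k$, $b\div u$ and $\|\div u\|_{L^\infty}\|b_j\|_{L^2}$.
\end{proof}

The next lemma concerns the force in the equation for $\PP u-w$.

\begin{lemm}\label{lem:difference}
Let $w\in\B{q}{d/q-1}\cap\B{q}{d/q+1}$ be divergence free.
Put $v=\PP u-w$, $G=\PP(g+w\cdot\nabla w)$ and $R=\e^\sigma\|(a,b)\|_{\B{2}{s}}\|u\|_{\B{2}{s+2}}$. Then
\begin{equation}\label{eq:Grough}
\|G\|_{\B{q}{\tau}}\le C\|(u,w)\|_{\B{q}{d/q-1}}\|(u,w)\|_{\B{q}{d/q+1-\sigma}}+CR
\end{equation}
and
\begin{equation}\label{eq:Gfine}
\begin{aligned}
\|G\|_{\B{q}{\tau}}\le{}&C\|u\|_{\B{q}{d/q}}\|v\|_{\B{q}{\tau+1}}+C\|w\|_{\B{q}{d/q+1}}\|v\|_{\B{q}{\tau}}\\
&+C\|w\|_{\B{q}{d/q+1-2\sigma}}\|\QQ u\|_{\B{q}{d/q-1+\sigma}}+CR.
\end{aligned}
\end{equation}
\end{lemm}
\begin{proof}
Let $\Omega(u)$ be the matrix with entries $\Omega(u)_{ik}=\partial_ku^i-\partial_iu^k$, so that $u\cdot\nabla u=\Omega(u)u+\frac12\nabla|u|^2$.
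The projection $\PP$ annihilates gradients, including $\cK(\e a)\nabla a$. Thus
\[
G=-\PP\big(\Omega(u)u-\Omega(w)w+\cJ(\e a)\cL u\big).
\]
We use Lemma \ref{lem:product} with $p=q$ and $\theta_1+\theta_2=d/q+\tau$, which is positive by \eqref{eq:indices}.
The pair $(\theta_1,\theta_2)=(d/q-\sigma,\,d/q-1)$ applies to all three products.
It gives \eqref{eq:Grough}, because Lemma \ref{lem:standard}\,(1) and the inequality $\e2^{(1-\sigma)j}\le\e^\sigma(1+\e2^j)$ yield
\[
\|\cJ(\e a)\|_{\B{q}{d/q-\sigma}}\le C\|\cJ(\e a)\|_{\B{2}{s+1-\sigma}}\le C\e\|a\|_{\B{2}{s+1-\sigma}}\le C\e^\sigma\|(a,b)\|_{\B{2}{s}}.
\]
Next, $u-w=v+\QQ u$ and $\Omega(\QQ u)=0$, so that
\[
\Omega(u)u-\Omega(w)w=\Omega(v)u+\Omega(w)v+\Omega(w)\QQ u.
\]
For the first two products use the pair $(d/q,\tau)$, and for the third the pair $(d/q-2\sigma,\,d/q-1+\sigma)$.
This gives \eqref{eq:Gfine}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
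Assume (A1) and (A2). We begin with $w$.
Lemma \ref{lem:product} gives
\[
\|w\cdot\nabla w\|_{\B{q}{d/q-1}}\le C\|w\|_{\B{q}{d/q+1}}\|w\|_{\B{q}{d/q-1}}.
\]
By Lemma \ref{lem:heat} with $\alpha=0$ and Gronwall's inequality, $w\in L^\infty(0,\infty;\B{q}{d/q-1})$.
A second use of that lemma shows that the numbers $W_j=[w]_{j,\infty}+[w]_{j,1}$, taken with $T=\infty$, are summable.
By log-convexity and \eqref{eq:mink},
\begin{equation}\label{eq:w}
w\in L^m(0,\infty;\B{q}{d/q-1+2/m})\qquad\text{for all }1\le m\le\infty.
\end{equation}
Define
\[
c_j=W_j+\sum_k2^{-\delta|j-k|}2^{sk}\|\dD_k(a_0,\nabla a_0,u_0)\|_{L^2}.
\]
This sequence does not depend on $\e$, and $\sum_jc_j<\infty$ by (A1).

Let $0<\e\le1$, and let $(a,u)$ solve \eqref{eq:system}--\eqref{eq:fg} on $[0,T]$, $T<\infty$, in the class \eqref{eq:localclass}.
Put $z=(a,\QQ u)$ and $v=\PP u-w$.
The hypothesis of all three lemmas of this section is
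\begin{equation}\label{eq:boot}
\Phi(T):=\|(a,u-w)\|_{L^2_T\B{q}{d/q}}+\|b\|_{L^\infty_T\B{2}{s}}\le\eta.
\end{equation}
The constant $\eta=\eta(d,q,\mu,P)\in(0,1]$ is fixed in the first proof.
We take it so small that $\|b\|_{\B{2}{s}}\le\eta$ implies $\e\|a\|_{L^\infty}\le1/2$.
Then Section \ref{sec:nonlin} applies at almost every time.
Lemma \ref{lem:source} with $\omega\equiv1$ shows that $f,g\in L^1_T\B{2}{s}$, so Section \ref{sec:lin} applies too.
By \eqref{eq:w}, the function $V=\|(a,u)\|_{\B{q}{d/q}}^2$ satisfies $\int_0^TV\,dt\le C_*$.

\begin{lemm}\label{lem:envelope}
If $\eta$ is small enough, then \eqref{eq:boot} implies
\begin{gather}
2^{sj}\big(\|E_j\|_{L^\infty(0,T)}+\|D_j\|_{L^1(0,T)}\big)\le C_*c_j\qquad\text{for all }j,\label{eq:envelope}\\
\|(a,b,u)\|_{L^\infty_T\B{2}{s}}+\|(f,g,\nabla^2u)\|_{L^1_T\B{2}{s}}\le C_*.\label{eq:uniform}
\end{gather}
\end{lemm}
\begin{proof}
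For a weight $\omega$, put $E^\omega=\sum_j\omega_j2^{sj}E_j$ and $D^\omega=\sum_j\omega_j2^{sj}D_j$.
By \eqref{eq:localclass}, $E^\omega$ is bounded and $D^\omega$ is integrable on $(0,T)$.
We have $\|\nabla^2u\|_\omega\le CD^\omega$.
By \eqref{eq:ED} and the Cauchy--Schwarz inequality, $\|\nabla(a,u)\|_\omega\le C(E^\omega D^\omega)^{1/2}$.
Lemma \ref{lem:source} and Young's inequality therefore give
\begin{equation}\label{eq:S}
\sum_j\omega_j2^{sj}S_j\le C\Big(\eta D^\omega+\eta^{-1}VE^\omega+\|\nabla u\|_{\B{2}{d/2}}\|b\|_\omega\Big),
\end{equation}
with $C$ independent of $\eta$.
We insert this in Lemma \ref{lem:energy}. For small $\eta$ the first term is absorbed, and we get
\begin{equation}\label{eq:key}
E^\omega(t)+\frac12\int_0^tD^\omega\,dt'\le CE^\omega(0)+C\int_0^t\Big(\eta^{-1}VE^\omega+\|\nabla u\|_{\B{2}{d/2}}\|b\|_\omega\Big)\,dt'.
\end{equation}

First take $\omega\equiv1$.
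Then $\|\nabla u\|_{\B{2}{d/2}}\|b\|_\omega\le C\eta D^\omega$ by \eqref{eq:boot}, and we fix $\eta$ so small that this term is absorbed as well.
Gronwall's inequality gives $E^\omega(t)+\int_0^tD^\omega\,dt'\le C_*$.
Together with \eqref{eq:S}, this proves \eqref{eq:uniform}.

In particular, $\int_0^T\|\nabla u\|_{\B{2}{d/2}}\,dt\le C_*$.
For an arbitrary weight we may now use $\|b\|_\omega\le CE^\omega$ in \eqref{eq:key}, and Gronwall's inequality gives
\[
E^\omega(t)+\int_0^tD^\omega\,dt'\le C_*E^\omega(0).
\]
Given $j$, choose $\omega_k=2^{-\delta|j-k|}$.
Then $E^\omega(0)\le Cc_j$, since $\e\le1$.
Keeping only the term $k=j$ on the left, we obtain \eqref{eq:envelope}.
\end{proof}

\begin{lemm}\label{lem:rate}
Under \eqref{eq:boot},
\begin{equation}\label{eq:blockrate}
\sum_j2^{-\sigma j}\big([z]_{j,r}+[v]_{j,\infty}+[v]_{j,1}\big)\le C_*\e^\sigma.
\end{equation}
\end{lemm}
\begin{proof}
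The bound for $z$ follows from Lemma \ref{lem:strichartz} and \eqref{eq:uniform}.
By \eqref{eq:mink} it implies $\|\QQ u\|_{L^r_T\B{q}{d/q-1+\sigma}}\le C_*\e^\sigma$.

With $G$ as in Lemma \ref{lem:difference}, we have $\partial_tv-\mu\Delta v=G$ and $v(0)=0$.
Let $N(t)$ be the sum $\sum_j2^{-\sigma j}([v]_{j,\infty}+[v]_{j,1})$ taken on $(0,t)$.
It dominates the norms of $v$ in $L^\infty_t\B{q}{\tau}$ and $L^1_t\B{q}{\tau+2}$.
Lemma \ref{lem:heat} gives $N(t)\le C\|G\|_{L^1_t\B{q}{\tau}}$.
This is finite by \eqref{eq:Grough}, since $T<\infty$ and $u,w\in L^\infty_T\B{q}{d/q-1}\cap L^1_T\B{q}{d/q+1}$.

We now estimate $G$ by \eqref{eq:Gfine}.
The time integral of its last two terms is at most $C_*\e^\sigma$.
This follows from \eqref{eq:uniform}, the bound for $\QQ u$, and \eqref{eq:w} with $1/m=1-\sigma$.
For its first term, interpolation and Young's inequality give
\[
C\|u\|_{\B{q}{d/q}}\|v\|_{\B{q}{\tau+1}}\le\tfrac12\|v\|_{\B{q}{\tau+2}}+C'V\|v\|_{\B{q}{\tau}}.
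\]
Consequently
\[
N(t)\le C_*\e^\sigma+C\int_0^t\big(V+\|w\|_{\B{q}{d/q+1}}\big)N\,dt',
\]
and Gronwall's inequality yields $N(T)\le C_*\e^\sigma$.
\end{proof}

We combine the two lemmas block by block. Put
\[
\gamma(\e)=\sum_j\min\{c_j,(\e2^j)^{\sigma/2}\}.
\]
By dominated convergence, $\gamma(\e)\to0$ as $\e\downarrow0$.

\begin{lemm}\label{lem:small}
Under \eqref{eq:boot},
\begin{equation}\label{eq:small}
\Phi(T)+\sum_j\big([z]_{j,r}+[v]_{j,\infty}+[v]_{j,1}\big)\le C_*\gamma(\e).
\end{equation}
\end{lemm}
\begin{proof}
Let
\[
x_j=[z]_{j,2}+[z]_{j,r}+[v]_{j,\infty}+[v]_{j,1}+2^{sj}\|b_j\|_{L^\infty_TL^2}.
\]
Since $u-w=\QQ u+v$, log-convexity and \eqref{eq:mink} bound the left side of \eqref{eq:small} by $C\sum_jx_j$.

Bernstein's inequality, \eqref{eq:envelope} and \eqref{eq:ED} give
\[
[z]_{j,\infty}+[z]_{j,2}+[\PP u]_{j,\infty}+[\PP u]_{j,1}+2^{sj}\|b_j\|_{L^\infty_TL^2}\le C_*c_j.
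\]
As $2<r<\infty$ and $W_j\le c_j$, it follows that $x_j\le C_*c_j$.

It remains to show that $x_j\le C_*(\e2^j)^{\sigma/2}$.
This is clear if $\e2^j>1$, because $(c_j)$ is bounded.
Let $\e2^j\le1$.
By \eqref{eq:blockrate}, we have $[z]_{j,r}+[v]_{j,\infty}+[v]_{j,1}\le C_*(\e2^j)^\sigma$.
Also $2^{sj}\|b_j\|_{L^2}\le C\e2^j2^{sj}E_j\le C_*\e2^j$.
Finally $\kappa_j=2^{2j}$, so \eqref{eq:envelope} gives $[z]_{j,1}\le C_*$.
With $\vartheta=\frac1{2(1-\sigma)}\in(\frac12,1)$, log-convexity yields
\[
[z]_{j,2}\le[z]_{j,r}^{\vartheta}[z]_{j,1}^{1-\vartheta}\le C_*(\e2^j)^{\sigma/2}.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_*$ be the constant in \eqref{eq:small}.
Choose $\e_0\in(0,1]$ such that
\[
C_*\gamma(\e)\le\frac\eta2,\qquad\e\|\nabla a_0\|_{\B{2}{s}}\le\frac\eta2\qquad\text{for }0<\e\le\e_0.
\]
For such $\e$ we have $1+\e a_0\ge1/2$, and Lemma \ref{lem:local} gives a maximal solution $(a,u)$ on an interval $[0,T^*)$.
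The function $\Phi$ is continuous on $(0,T^*)$, and $\Phi(0+)\le\eta/2$.
By Lemma \ref{lem:small}, $\Phi(T)\le\eta$ implies $\Phi(T)\le\eta/2$.
Hence \eqref{eq:boot} holds for every $T<T^*$.
So do all the estimates of Section \ref{sec:apriori}, and $1+\e a\ge1/2$.

Suppose that $T^*<\infty$.
By \eqref{eq:system} and \eqref{eq:uniform}, each $\partial_t(a_j,u_j)$ lies in $L^1(0,T^*;L^2)$.
Thus each block $(a_j,b_j,u_j)(t)$ converges in $L^2$ as $t\uparrow T^*$.
By \eqref{eq:envelope} and dominated convergence, $(a,b,u)(t)$ converges in $\B{2}{s}$.
The limit satisfies (A1) and $1+\e a(T^*)\ge1/2$, and we know that $u\in L^1(0,T^*;\B{2}{s+2})$.
Lemma \ref{lem:local}, applied at time $T^*$, then extends the solution beyond $T^*$.
This is a contradiction, so $T^*=\infty$.

By \eqref{eq:localclass} and \eqref{eq:uniform}, the solution belongs to the class \eqref{eq:class}.
For any solution in this class with $1+\e a>0$, the density is bounded away from zero on compact time intervals, because $\B{2}{d/2}$ embeds in the continuous functions vanishing at infinity.
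Uniqueness therefore follows from Lemma \ref{lem:local}.

Let $T\to\infty$ in \eqref{eq:blockrate} and \eqref{eq:small}, and apply \eqref{eq:mink} with $\alpha=\sigma$ and $\alpha=0$ respectively.
The first estimate gives \eqref{eq:rate}.
The second bounds the norms in \eqref{eq:critical} by $C_*\gamma(\e)$, which tends to zero.
Finally, any $w$ as in (A2) is the limit of $\PP u^\e$ and is therefore determined by the data.
So $\e_0$ and $C_*$ depend only on the quantities listed in the theorem.
\end{proof}

\end{document}
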